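\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mMcC}{m_{\mathrm{McC}}}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

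\title{Optimal error bounds for locally averaged McCormick relaxations in PDE-constrained optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Locally averaged McCormick relaxations yield lower bounds for optimal control problems with a bilinear elliptic state equation and a total variation penalty, once an a priori error term has been subtracted. We determine the optimal order of this term in the mesh size $h$.

For Dirichlet problems with Lipschitz coefficients the order is $h^2$, in every dimension, on every Lipschitz domain, and for every partition. For bounded measurable coefficients in up to three dimensions it is $h^{3/2}$. The constants depend neither on the total variation of the control nor on the penalty parameter. Examples show that neither exponent can be raised. The proofs rest on a new approximation theorem for bounded functions by piecewise constant ones.

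On the unit cube we obtain an explicit constant. For the one-dimensional benchmark of Leyffer and Manns it reduces the error term by more than four orders of magnitude.
\end{abstract}

\section{Introduction}\label{sec:intro}
We study lower bounds for nonconvex optimal control problems of the form
\begin{gather}\label{eq:ocp}
\begin{aligned}
\inf_{u,w}\ & j(u,w)+\alpha\TV(w)\\
\text{s.t.\ } & Au+uw=f,\quad w\in C\cap\BV(\Omega),
\end{aligned}\tag{OCP}
\end{gather}
where $A$ is an elliptic operator on a bounded domain $\Omega\subset\R^d$, the set $C$ consists of uniformly bounded controls, and $\alpha\ge0$. Global optimization methods need such bounds to prune subproblems and to certify solutions. Any lower bound for \eqref{eq:ocp} also applies to the mixed-integer problem with the additional constraint $w(x)\in\Z$.

Leyffer and Manns \cite{LM} replace $uw$ by the product $(P_hu)(P_hw)$ of cell averages on a partition of mesh size $h$ and relax this product by the inequalities of McCormick \cite{McC}. Only finitely many state bounds remain, so that optimization-based bound tightening (OBBT) becomes affordable. The price is an error term. Let $m$ and $\mMcC$ be the optimal values of \eqref{eq:ocp} and of the relaxation. Their main estimate \cite[Theorem 2.11]{LM} has the form
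\begin{equation}\label{eq:LM}
m\ge\mMcC-L_u\|\bar u-\bar u_h\|-cL_w\TV(\bar w)^{1/2}h^{1/2}.
\end{equation}
Here $(\bar u,\bar w)$ is a minimizer, $\bar u_h$ solves the averaged equation for $\bar w$, and $L_u$, $L_w$ are the Lipschitz constants of $j$. For a tracking problem with $d=1$ they deduce $m\ge\mMcC-c_{quad}h^2$ \cite[Lemma 3.2]{LM}. The constant grows with $\TV(\bar w)$, for which only a bound of order $1/\alpha$ is available a priori. In their experiment $c_{quad}\approx5.6\cdot10^4$ while $m\approx0.08$, and they ask for estimates of higher order.

Two later articles treat $d>1$. Pokotylo and Manns \cite{PM} establish \eqref{eq:LM} with a priori estimates for operators with bounded measurable coefficients on polygonal domains, $d\le3$, and for a Helmholtz equation. Kaltenbacher and Manns \cite{KM} use the relaxations for inverse problems. Their duality argument bounds the effect of replacing $w$ by $P_hw$ by a multiple of $\TV(w)^{1/r}h^{1+1/r}$ if the adjoint states lie in $W^{1,r'}$. Under $H^2$-regularity this permits every order below $2$ for $d=2$ and the order $11/6$ for $d=3$.\footnote{The arXiv version of \cite{KM} states the exponent $3/2+2/d$ for second-order operators. For $d\le3$ this corresponds to $r<1$, which the duality argument does not allow. A single jump in the middle of a cell already causes an error of order $h^2$.}

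All of these works compare a control $w$ with its own average $P_hw$. This comparison cannot give an order above $1$ uniformly in $\TV(w)$, and for $d\ge3$ it cannot give an order above $3/2+1/d$ even if $\TV(w)$ is bounded; see Remark~\ref{rem:Phw}. We leave the relaxation unchanged and compare $w$ with a different piecewise constant control.

\subsection*{Contribution}
We prove in Theorem~\ref{thm:main} and Proposition~\ref{prp:verify} that
\begin{equation}\label{eq:intro}
m\ge\mMcC-c\,h^\sigma
\end{equation}
on every bounded Lipschitz domain, for every $f\in L^2(\Omega)$, and for every partition into measurable cells of diameter at most $h$, where
\begin{itemize}
\item $\sigma=2$ for Dirichlet problems with Lipschitz coefficients and any $d\in\N$;
\item $\sigma=3/2$ for Dirichlet or Neumann problems with bounded measurable symmetric coefficients and $d\le3$.
\end{itemize}
The constant $c$ does not depend on $\alpha$, on the total variation of any control, or on the shape of the cells. The objective only has to be Lipschitz continuous in $u$ with respect to $L^2(\Omega)$. Bounds, volume constraints, and convex control costs $\int\psi(w)$ are allowed and do not affect $c$. A general Lipschitz dependence on $w$ is not allowed, since then the last term in \eqref{eq:LM} is unavoidable (Remark~\ref{rem:scope}).

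Both exponents are optimal. The exponent $2$ cannot be raised in any dimension, even for the Laplacian on a uniform grid (Theorem~\ref{thm:sharp2}). Thus the higher-order estimates asked for in \cite{LM} do not exist. For measurable coefficients and $d=2$, the error caused by the averaging can exceed $h^\sigma$ for any given $\sigma>3/2$ (Theorem~\ref{thm:sharp32}). On the unit cube we give an explicit constant (Theorem~\ref{thm:cube}).

We use several classical devices: comparison arguments from the regularity theory of perimeters \cite{Maggi}, a theorem of the alternative \cite{FGH}, nonlinear test functions for $L^1$-data \cite{BG}, and the Cantor-type quasiconformal maps of Gehring and V\"ais\"al\"a \cite{GV}. The averaging operator on the cube is close in spirit to the quasi-interpolation operators in \cite{Carstensen,BNS}.

\subsection*{Structure of the remainder}
Section~\ref{sec:theory} proves \eqref{eq:intro} under a regularity assumption on products of states and adjoint states. Section~\ref{sec:elliptic} verifies this assumption, derives the explicit constant, and applies it to the data of \cite{LM}. Section~\ref{sec:sharp} contains the examples for optimality, and Section~\ref{sec:conclusion} concludes.

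\subsection*{Notation}
Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain and $H\coloneqq L^2(\Omega)$ has the inner product $(\cdot,\cdot)$. The symbol $c_\Omega$ denotes varying constants that depend only on $\Omega$. We write $\TV(w)=|Dw|(\Omega)$ and refer to \cite{AFP} for standard facts on $\BV(\Omega)$.

A partition $\calQ_h$ of $\Omega$ consists of finitely many measurable cells of positive measure and diameter at most $h\le\operatorname{diam}\Omega$. The functions that are constant on each cell form the space $W_h$, and $P_h:L^1(\Omega)\to W_h$ takes cell averages.

Controls have values in $I\coloneqq[w_\ell,w_u]$, where $\omega\coloneqq w_u-w_\ell>0$ and $w_\infty\coloneqq\max\{|w_\ell|,|w_u|\}$. For two controls we write $v\prec w$ if $\int_\Omega\psi(v)\le\int_\Omega\psi(w)$ for all continuous convex $\psi:I\to\R$. This implies $\int_\Omega v=\int_\Omega w$. Jensen's inequality gives $P_hv\prec v$.

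\section{Approximate lower bounds by local averaging}\label{sec:theory}
We fix the setting in Section~\ref{sec:setting}, prove the approximation theorem in Section~\ref{sec:approx}, and deduce the lower bound in Section~\ref{sec:lb}.

\subsection{Optimal control problem and its relaxation}\label{sec:setting}
\begin{assumption}\label{ass:setting}
We assume the following.
\begin{enumerate}
\item $U$ is a closed subspace of $H^1(\Omega)$ that contains $H^1_0(\Omega)$, and $f\in H$. The operator $A:U\to U^*$ is linear and bounded, and there is $\kappa>0$ with
\[ \langle Au,u\rangle+\min\{w_\ell,0\}\|u\|_H^2\ge\kappa\|u\|_{H^1}^2\quad\text{for all }u\in U. \]
\item $C$ is a nonempty set of controls such that $v\prec w\in C$ implies $v\in C$.
\item There is $L\ge0$ such that $j:U\times C\to\R$ satisfies $j(u',v)\le j(u,w)+L\|u'-u\|_H$ whenever $v\prec w\in C$ and $\|u\|_{H^1},\|u'\|_{H^1}\le\|f\|_H/\kappa$.
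\item $\TV_h:C\cap W_h\to[0,\infty]$ satisfies $\TV_h(P_hv)\le\TV(v)$ for all $v\in C\cap\BV(\Omega)$.
\end{enumerate}
\end{assumption}
Part 2 covers bound constraints together with bounds on $\int w$ or $\|w\|_{L^q}$. Part 3 covers $j(u,w)=j_0(u)+\int\psi(w)$ with $j_0$ Lipschitz on bounded subsets of $H$ and $\psi$ continuous and convex. Part 4 is the consistency condition of \cite{LM,PM}. It holds for $\TV_h=\TV$ if $d=1$ and the cells are intervals, and for the Raviart--Thomas discretization \cite{CC} on Cartesian grids.

By the Lax--Milgram lemma, the equations
\[ Au+wu=f\qquad\text{and}\qquad Au_h+w_hP_hu_h=f \]
have unique solutions $u=S(w)$ and $u_h=S_h(w_h)$ in $U$ for all controls $w$ and $w_h\in W_h$. Their $H^1$-norms are at most $\|f\|_H/\kappa$. The locally averaged problem is
\begin{gather}\label{eq:ocph}
\inf_{w_h\in C\cap W_h}\ j(S_h(w_h),w_h)+\alpha\TV_h(w_h).\tag{OCP$_h$}
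\end{gather}
We call piecewise constant state bounds $u_\ell,u_u\in W_h$ \emph{valid} if $u_\ell\le P_hS_h(w_h)\le u_u$ for all $w_h\in C\cap W_h$. OBBT preserves validity \cite[Section 2.4]{LM}. The relaxation, called (McC$_{hh}$) in \cite{LM}, is
\begin{gather}\label{eq:mcc}
\begin{aligned}
\inf_{u,w_h,z}\ & j(u,w_h)+\alpha\TV_h(w_h)\\
\text{s.t.\ }& Au+z=f,\quad w_h\in C\cap W_h,\quad z\in W_h,\quad u_\ell\le P_hu\le u_u,\\
& z\ge u_\ell w_h+w_\ell P_hu-u_\ell w_\ell,\qquad z\ge u_uw_h+w_uP_hu-u_uw_u,\\
& z\le u_uw_h+w_\ell P_hu-u_uw_\ell,\qquad z\le u_\ell w_h+w_uP_hu-u_\ell w_u.
\end{aligned}\tag{McC}
\end{gather}
Let $m$, $m_h$, and $\mMcC$ be the infima of \eqref{eq:ocp}, \eqref{eq:ocph}, and \eqref{eq:mcc}. For valid bounds, the choice $u=S_h(w_h)$, $z=w_hP_hu$ is feasible for \eqref{eq:mcc}, so $\mMcC\le m_h$.

We measure the regularity of a function $G\in L^1(\Omega)$ by one of the two positively homogeneous quantities
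\[ [G]_2\coloneqq\|G\|_{W^{2,1}(\Omega)},\qquad
[G]_{3/2}\coloneqq\sup_{\lambda\in\R}\|\nabla\Gamma(G-\lambda)\|_H^{3/2},
\quad\text{where }\Gamma(t)\coloneqq\sgn(t)|t|^{2/3}. \]
They are infinite if $G\notin W^{2,1}(\Omega)$ or if some $\Gamma(G-\lambda)\notin H^1(\Omega)$, respectively.
\begin{assumption}\label{ass:reg}
There are $\sigma\in\{3/2,2\}$ and $c_R>0$ such that
\[ [up]_\sigma\le c_R\|Au\|_H\|A^*p\|_H\quad\text{for all }u,p\in U\text{ with }Au,A^*p\in H. \]
\end{assumption}

\subsection{Approximation by piecewise constant controls}\label{sec:approx}
To handle arbitrary cells, we group them. Tile $\R^d$ by cubes $T$ of side $h$ and assign each cell to one cube that it meets. Let $\Omega_T$ be the union of the cells assigned to $T$, and let $T^*$ be the concentric closed cube of side $3h$. Then $\Omega_T\subset T^*$ and the cubes $T^*$ have bounded overlap. On $L^q(\Omega_T)$ the operator $\mathrm{id}-P_h$ has norm at most $2$ and annihilates constants.

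Subtracting from $g$ its mean over $\Omega$, extending to $\R^d$, and applying Poincar\'e's inequality on each $T^*$ thus gives
\begin{equation}\label{eq:poincare}
\|g-P_hg\|_H\le c_\Omega h\|\nabla g\|_H,\qquad\|g-P_hg\|_{L^1}\le c_\Omega h\TV(g).
\end{equation}
Let $X\coloneqq\{v\in\BV(\Omega)\,|\,0\le v\le1\}$. For $G\in L^1(\Omega)$ and $\alpha>0$, the direct method shows that
\begin{equation}\label{eq:lin}
E_G(v)\coloneqq\int_\Omega Gv+\alpha\TV(v)
\end{equation}
has a minimizer in $X$. The key fact is that averaging such a minimizer changes $\int Gv$ very little, however small $\alpha$ is.

\begin{lemma}\label{lem:key}
Let $\alpha>0$ and $\lambda\in\R$.
\begin{enumerate}
\item If $G\in C^\infty(\bar\Omega)$ and $v$ minimizes $E_{G-\lambda}$ in $X$, then $\left|\int_\Omega G(v-P_hv)\right|\le c_\Omega h^2\|G\|_{W^{2,1}}$.
\item If $G=g|g|^{1/2}$ with $g\in C^\infty(\bar\Omega)$ and $v$ minimizes $E_G$ in $X$, then $\left|\int_\Omega G(v-P_hv)\right|\le c_\Omega h^{3/2}\|\nabla g\|_H^{3/2}$.
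\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ minimize $E_G$ for some $G$, and let $\varphi\ge0$ and $0\le\chi\le1$ be Lipschitz functions. For small $t>0$ we have $v_t\coloneqq v+t\varphi(\chi-v)\in X$ and
\[ Dv_t=(1-t\varphi)Dv+t\big(\varphi\nabla\chi+(\chi-v)\nabla\varphi\big)\dd x. \]
Therefore $E_G(v)\le E_G(v_t)$ implies
\begin{equation}\label{eq:cacc}
\int_\Omega\varphi\dd|Dv|\le\int_\Omega\varphi|\nabla\chi|+\int_\Omega|\nabla\varphi|+\frac1\alpha\int_\Omega\varphi\,G(\chi-v).
\end{equation}
Fix a smooth function $\vartheta$ with $-1\le\vartheta'\le0$, $\vartheta=1$ on $(-\infty,-1]$, and $\vartheta=0$ on $[1,\infty)$.

\emph{Claim 1.} We use \eqref{eq:cacc} for $G-\lambda$ with $\varphi=|\nabla G|$ and $\chi=\vartheta((G-\lambda)/\varepsilon)$. Then $(G-\lambda)(\chi-v)\le\varepsilon$ and $|\nabla\varphi|\le|D^2G|$. Because $\vartheta$ is nonincreasing, Green's formula and the trace theorem give
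\[ \int_\Omega\varphi|\nabla\chi|=-\int_\Omega\nabla G\cdot\nabla\chi=\int_\Omega\chi\Delta G-\int_{\partial\Omega}\chi\,\partial_nG\le c_\Omega\|G\|_{W^{2,1}}. \]
Letting $\varepsilon\searrow0$ removes the term with $\alpha$ and yields $\int|\nabla G|\dd|Dv|\le c_\Omega\|G\|_{W^{2,1}}$. By the product rule, the field $V\coloneqq v\nabla G$ satisfies
\begin{equation}\label{eq:V}
\|V\|_{\BV(\Omega)}\le c_\Omega\|G\|_{W^{2,1}}.
\end{equation}

Extend $G$ and $V$ to $\R^d$ by bounded extension operators for $W^{2,1}$ and $\BV$; see \cite[Chapter VI]{Stein} and \cite[Proposition 3.21]{AFP}. Let $G_T$, $\xi_T$, and $V_T$ be the means of $G$, $\nabla G$, and $V$ over $T^*$. Let $x_T$ be the center of $T$ and $\ell_T(x)\coloneqq G_T+\xi_T\cdot(x-x_T)$. Then
\[ \int_{\Omega_T}G(v-P_hv)=\int_{\Omega_T}(G-\ell_T)(v-P_hv)+\int_{\Omega_T}(x-x_T)\cdot(\mathrm{id}-P_h)(v\xi_T-V_T). \]
On $\Omega_T$ we have $v\xi_T-V_T=(V-V_T)+v(\xi_T-\nabla G)$. The modulus of the right-hand side is thus at most
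\[ \|G-\ell_T\|_{L^1(T^*)}+3\sqrt d\,h\big(\|V-V_T\|_{L^1(T^*)}+\|\nabla G-\xi_T\|_{L^1(T^*)}\big). \]
By Poincar\'e's inequality on $T^*$, this is at most $c_\Omega h^2\big(\|D^2G\|_{L^1(T^*)}+|DV|(T^*)\big)$. We sum over $T$ and use \eqref{eq:V}.

\emph{Claim 2.} We use \eqref{eq:cacc} with $\varphi=|g|$ and $\chi=\vartheta(g/\varepsilon)$. Then $\varphi|\nabla\chi|\le|\nabla g|$ and $G(\chi-v)\le\varepsilon^{3/2}$. Letting $\varepsilon\searrow0$ gives $\int|g|\dd|Dv|\le2\|\nabla g\|_{L^1}$, so $V\coloneqq vg$ satisfies $\TV(V)\le3\|\nabla g\|_{L^1}$.

Let $\mu$ be the measure that equals $(2|Q|)^{-1}\dd x\dd x'$ on $Q\times Q$ for each cell $Q$. Write $\Delta g\coloneqq g(x)-g(x')$ in this paragraph, and likewise for $G$, $v$, $V$. With $\hat g\coloneqq\max\{|g(x)|,|g(x')|\}$ we have
\[ |\Delta G|\le\tfrac32\hat g^{1/2}|\Delta g|\qquad\text{and}\qquad\hat g|\Delta v|^2\le\hat g|\Delta v|\le|\Delta V|+|\Delta g|. \]
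The Cauchy--Schwarz inequality gives
\[ \Big|\int_\Omega G(v-P_hv)\Big|=\Big|\int\Delta G\,\Delta v\dd\mu\Big|
\le\tfrac32\|g-P_hg\|_H\big(\|V-P_hV\|_{L^1}+\|g-P_hg\|_{L^1}\big)^{1/2}, \]
and the claim follows from \eqref{eq:poincare}.
\end{proof}

The function $v$ in Lemma~\ref{lem:key} depends on $G$. Since the estimates are uniform in $\alpha$ and $\lambda$, we can treat these parameters as Lagrange multipliers and find one $v$ for all $G$.

\begin{theorem}\label{thm:approx}
Let $\sigma\in\{3/2,2\}$, and let $\calG\subset L^1(\Omega)$ be a nonempty convex set with $[G]_\sigma\le M$ for all $G\in\calG$. For every partition and every control $w\in\BV(\Omega)$ there is a control $v\in\BV(\Omega)$ with
\[ v\prec w,\qquad\TV(v)\le\TV(w),\qquad\sup_{G\in\calG}\int_\Omega G(P_hv-w)\le c_\Omega\,\omega Mh^\sigma. \]
\end{theorem}
\begin{proof}
\emph{Step 1.} Let $w\in X$ and $\delta\coloneqq c_\Omega Mh^\sigma$ with the constant of Lemma~\ref{lem:key}. For $y=(G,\alpha,\lambda)$ in the convex set $Y\coloneqq\calG\times(0,\infty)\times\R$ and $v\in X$, define
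\[ \Lambda_y(v)\coloneqq\int_\Omega(G-\lambda)(P_hv-w)+\alpha\big(\TV(v)-\TV(w)\big). \]
This expression is convex in $v$ and affine in $y$.

We claim that $\inf_X\Lambda_y\le\delta$ for each $y$. If $\sigma=2$, we approximate $G$ in $W^{2,1}$ by functions in $C^\infty(\bar\Omega)$ and subtract $\lambda$. If $\sigma=3/2$, we approximate $\Gamma(G-\lambda)$ in $H^1$ by $g_n\in C^\infty(\bar\Omega)$ and form $g_n|g_n|^{1/2}$. In both cases we obtain functions $G_n\to G-\lambda$ in $L^1$. For minimizers $v_n$ of $E_{G_n}$, Lemma~\ref{lem:key} gives
\[ \Lambda_y(v_n)\le\|G-\lambda-G_n\|_{L^1}+\int_\Omega G_n(P_hv_n-v_n)+E_{G_n}(v_n)-E_{G_n}(w)\le\delta+o(1). \]

The sets $X_{y,\varepsilon}\coloneqq\{v\in X\,|\,\Lambda_y(v)\le\delta+\varepsilon\}$, $\varepsilon>0$, are compact in $L^1$ because $\alpha>0$. Suppose that $X_{y_1,\varepsilon},\ldots,X_{y_n,\varepsilon}$ have no common point. Then the convex set
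\[ \{t\in\R^n\,|\,\text{some }v\in X\text{ satisfies }\Lambda_{y_k}(v)\le t_k\text{ for all }k\} \]
is disjoint from $(-\infty,\delta+\varepsilon)^n$. As in \cite{FGH}, separation yields weights $\mu_k\ge0$ with sum $1$ such that $\sum_k\mu_k\Lambda_{y_k}\ge\delta+\varepsilon$ on $X$. This contradicts the claim for $y=\sum_k\mu_ky_k\in Y$.

By compactness, some $v\in X$ therefore satisfies $\Lambda_y(v)\le\delta$ for all $y\in Y$. The limits $\alpha\to\infty$, then $\lambda\to\pm\infty$, and finally $\alpha\searrow0$ with $\lambda=0$ show
\[ \TV(v)\le\TV(w),\qquad\int_\Omega v=\int_\Omega w,\qquad\sup_{G\in\calG}\int_\Omega G(P_hv-w)\le\delta. \]

\emph{Step 2.} Let $w$ have values in $I$. For $n\in\N$ and $0\le k<2^n$, set $\tau\coloneqq2^{-n}\omega$, $t_k\coloneqq w_\ell+k\tau$, and $w_k\coloneqq\min\{(w-t_k)_+,\tau\}$. Then $w=w_\ell+\sum_kw_k$, and the coarea formula gives $\TV(w)=\sum_k\TV(w_k)$.

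Step 1, applied to $w_k/\tau$ and rescaled, yields functions $v_k$ with values in $[0,\tau]$. The control $v^n\coloneqq w_\ell+\sum_kv_k$ has the same integral as $w$ and satisfies $\TV(v^n)\le\TV(w)$ and $\int G(P_hv^n-w)\le\omega\delta$ for all $G\in\calG$. Moreover,
\[ \int_\Omega(v^n-t_i)_+\le\sum_{k\ge i}\int_\Omega v_k=\sum_{k\ge i}\int_\Omega w_k=\int_\Omega(w-t_i)_+. \]
An $L^1$-limit $v$ of a subsequence inherits these properties, and $\int(v-t)_+\le\int(w-t)_+$ holds for all $t\in I$ by density. Every continuous convex function on $I$ is a uniform limit of sums of an affine function and nonnegative multiples of the functions $(\cdot-t)_+$. Hence $v\prec w$.
\end{proof}

\subsection{The lower bound}\label{sec:lb}
\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:setting} and \ref{ass:reg} hold, and set
\[ \theta\coloneqq1+w_\infty/\kappa,\qquad c_*\coloneqq c_\Omega\big(\omega c_R\theta^2+w_\infty\kappa^{-2}\big)\|f\|_H. \]
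For every partition and every $w\in C\cap\BV(\Omega)$ there is $v\prec w$ with $\TV(v)\le\TV(w)$ and
\begin{equation}\label{eq:state}
\|S(w)-S_h(P_hv)\|_H\le c_*h^\sigma.
\end{equation}
Consequently, for all $\alpha\ge0$ and all valid state bounds,
\begin{equation}\label{eq:main}
m\ge m_h-Lc_*h^\sigma\ge\mMcC-Lc_*h^\sigma.
\end{equation}
\end{theorem}
\begin{proof}
Let $u\coloneqq S(w)$, so that $\|Au\|_H\le\theta\|f\|_H$. The set $\calG\coloneqq\{up\,|\,p\in U,\ \|A^*p\|_H\le\theta\}$ is convex and symmetric, and $[G]_\sigma\le c_R\theta^2\|f\|_H$ on $\calG$. Take $v$ from Theorem~\ref{thm:approx} and put $w_h\coloneqq P_hv$ and $u_h\coloneqq S_h(w_h)$.

For $\|\zeta\|_H\le1$, let $p\in U$ solve $A^*p+w_hP_hp=\zeta$. Then $\|p\|_{H^1}\le1/\kappa$ and $\|A^*p\|_H\le\theta$, so $\pm up\in\calG$. Testing this equation with $u_h-u$ and both state equations with $p$ gives
\begin{equation}\label{eq:identity}
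(u_h-u,\zeta)=(wu,p)-(w_hP_hu,P_hp)=\int_\Omega(w-w_h)up+\int_\Omega w_h(u-P_hu)(p-P_hp).
\end{equation}
The first integral is at most $c_\Omega\omega c_R\theta^2\|f\|_Hh^\sigma$ by Theorem~\ref{thm:approx}. The second is at most $c_\Omega w_\infty\kappa^{-2}\|f\|_Hh^2$ by \eqref{eq:poincare}. Since $h\le\operatorname{diam}\Omega$, this proves \eqref{eq:state}.

Because $w_h\prec v\prec w$, Assumption~\ref{ass:setting} gives $w_h\in C$, $\TV_h(w_h)\le\TV(w)$, and $j(u_h,w_h)\le j(u,w)+Lc_*h^\sigma$. Taking the infimum over $w$ proves \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:scope}
The first inequality in \eqref{eq:main} lets us subtract the same term from \emph{any} lower bound on $m_h$, for instance one obtained by spatial branching. The estimate also holds for the relaxation (McC$_h$) of \cite{LM}, which keeps the control in function space, and for the two-grid relaxation of \cite{PM}. One inserts $v$, or its average on the finer control grid, respectively.

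Some restriction on the dependence of $j$ on $w$ is necessary. Let $\alpha=0$ and $j(u,w)=\|w-w_d\|_H$, where $w_d\in C$ is a step function on an interval with a jump in the middle of a cell. Then $m=0$, while $\mMcC$ is at least of order $h^{1/2}$.
\end{remark}

\section{Application to elliptic optimal control problems}\label{sec:elliptic}
\subsection{PDE setting}
Let $U=H^1_0(\Omega)$ or $U=H^1(\Omega)$, and let
\[ \langle Au,q\rangle\coloneqq\int_\Omega a\nabla u\cdot\nabla q+(b\cdot\nabla u)q+c_0uq. \]
Here $a\in L^\infty(\Omega;\R^{d\times d})$ is uniformly elliptic, $b\in W^{1,\infty}(\Omega;\R^d)$, and $c_0\in L^\infty(\Omega)$. If $U=H^1(\Omega)$, we take $b=0$. We suppose that part 1 of Assumption~\ref{ass:setting} holds.

\subsection{Verification of the regularity assumption}
If $A$ and $A^*$ are $H^2$-regular, then Assumption~\ref{ass:reg} holds with $\sigma=2$ by the product rule. On a general Lipschitz domain $H^2$-regularity fails, but the product $up$ is more regular than its factors.

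\begin{proposition}\label{prp:verify}
Assumption~\ref{ass:reg} holds
\begin{enumerate}
\item with $\sigma=2$ if $U=H^1_0(\Omega)$ and $a$ is Lipschitz continuous, for every $d\in\N$;
\item with $\sigma=3/2$ if $a$ is symmetric and $d\le3$.
\end{enumerate}
\end{proposition}
\begin{proof}
By homogeneity, let $\|Au\|_H=\|A^*p\|_H=1$. We write $\lesssim$ for inequalities up to constants that depend on $\Omega$, $\kappa$, and the coefficients. Coercivity gives $\|u\|_{H^1},\|p\|_{H^1}\lesssim1$. Moving the lower-order terms to the right-hand side, we find $f_u,f_p\in H$ with $\|f_u\|_H,\|f_p\|_H\lesssim1$ and
\[ \int_\Omega a\nabla u\cdot\nabla q=(f_u,q),\qquad\int_\Omega a^T\nabla p\cdot\nabla q=(f_p,q)\qquad\text{for all }q\in U. \]

\emph{Claim 1.} Let $\delta(x)\coloneqq\operatorname{dist}(x,\partial\Omega)$. For a ball $B_{2r}\subset\Omega$, we apply the interior $H^2$-estimate \cite[Theorem 8.8]{GT}, after scaling, to $u$ minus its mean over $B_{2r}$. This gives
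\[ r\|D^2u\|_{L^2(B_r)}\lesssim\|\nabla u\|_{L^2(B_{2r})}+r\|f_u\|_{L^2(B_{2r})}. \]
Summing the squares over a Whitney covering yields $\|\delta D^2u\|_H\lesssim1$, and likewise $\|\delta D^2p\|_H\lesssim1$. On bounded Lipschitz domains, Hardy's inequality $\|q/\delta\|_H\le c_\Omega\|\nabla q\|_H$ holds for all $q\in H^1_0(\Omega)$ \cite[Section 1.4.4]{Grisvard}. Hence
\[ \|D^2(up)\|_{L^1}\le\|p/\delta\|_H\|\delta D^2u\|_H+\|u/\delta\|_H\|\delta D^2p\|_H+2\|\nabla u\|_H\|\nabla p\|_H\lesssim1. \]
The bound on $\|up\|_{W^{1,1}}$ is immediate.

\emph{Claim 2.} Since $2>d/2$, Stampacchia's estimate gives $\|u\|_{L^\infty},\|p\|_{L^\infty}\lesssim1$; see \cite[Theorem 8.15]{GT} and \cite[Theorem 4.5]{Troeltzsch}. Thus $G\coloneqq up\in U\cap L^\infty(\Omega)$. For $q\in U\cap L^\infty(\Omega)$, testing with $pq$ and $uq$ gives
\[ \int_\Omega a\nabla G\cdot\nabla q=\int_\Omega f_Gq,\qquad f_G\coloneqq pf_u+uf_p-2a\nabla u\cdot\nabla p,\qquad\|f_G\|_{L^1}\lesssim1. \]
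We choose $q\coloneqq\int_0^G(|t-\lambda|+\varepsilon)^{-2/3}\dd t$, which satisfies $|q|\le6|G|^{1/3}$ for all $\lambda\in\R$ and $\varepsilon>0$. This yields
\begin{equation}\label{eq:BG}
\int_\Omega\frac{|\nabla G|^2}{(|G-\lambda|+\varepsilon)^{2/3}}\lesssim\|f_G\|_{L^1}\|G\|_{L^\infty}^{1/3}\lesssim1.
\end{equation}
So the functions $\frac23\int_0^{G-\lambda}(|t|+\varepsilon)^{-1/3}\dd t$ have uniformly bounded gradients in $H$. They converge uniformly to $\Gamma(G-\lambda)$ as $\varepsilon\searrow0$, which gives $[G]_{3/2}\lesssim1$.
\end{proof}

\begin{remark}
Symmetry of $a$ is not needed if $C$ consists of all controls and $j$ does not depend on $w$. In this case Step 1 of the proof of Theorem~\ref{thm:approx} with $\lambda=0$ suffices, and it only requires a bound on $\|\nabla\Gamma(up)\|_H$. This bound follows from $\Gamma(up)=\Gamma(u)\Gamma(p)$ and \eqref{eq:BG}, applied to $u$ and $p$ separately.
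\end{remark}

\subsection{An explicit constant on the unit cube}\label{sec:cube}
Let $\Omega=(0,1)^d$ be divided into congruent cubes. For such grids, $h$ denotes the side length. Let $A=-\Delta$ on $H^1_0(\Omega)$, whose first eigenvalue is $\lambda_1=d\pi^2$, and let $w_\ell>-\lambda_1$.

Here the function $v$ can be written down. Extend $w$ to a function that is even and $2$-periodic in each variable, and let $M_hw(x)$ be its mean over $x+[-h/2,h/2]^d$.

\begin{theorem}\label{thm:cube}
In this setting, \eqref{eq:state} and \eqref{eq:main} hold with $v=M_hw$, $\sigma=2$, and
\[ c_*=\Big(\frac{(1+\sqrt d)\,\omega}{8}+\frac{w_\infty}{\pi^2}\Big)\frac{\theta^2\|f\|_H}{\lambda_1},\qquad
\theta=1+\frac{w_\infty}{\lambda_1+\min\{w_\ell,0\}}. \]
For $j(u,w)=\frac12\|u-u_d\|_H^2$ with any $u_d\in H$, we have
\begin{equation}\label{eq:sqrt}
m\ge\tfrac12\big(\sqrt{2\mMcC}-c_*h^2\big)_+^2.
\end{equation}
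\end{theorem}
\begin{proof}
Even reflection creates no jumps, and convolution on the torus $(\R/2\Z)^d$ does not increase the total variation. Hence $\TV(M_hw)\le\TV(w)$, and Jensen's inequality gives $M_hw\prec w$.

We use \eqref{eq:identity} with $w_h=P_hM_hw$. Testing the equations for $u$ and $p$ with their solutions shows $\|\Delta u\|_H\le\theta\|f\|_H$ and $\|\Delta p\|_H\le\theta$. Expansion in sine series shows that the odd periodic extensions of $u$ and $p$ are in $H^2$ on the torus, and that
\[ \|u\|_H\le\lambda_1^{-1}\|\Delta u\|_H,\qquad\|\nabla u\|_H\le\lambda_1^{-1/2}\|\Delta u\|_H,\qquad\sum_i\|\partial_i^2u\|_H\le\sqrt d\,\|\Delta u\|_H, \]
and likewise for $p$. Thus the even extension of $G\coloneqq up$ is in $W^{2,1}$ on the torus, and
\[ \sum_i\|\partial_i^2G\|_{L^1(\Omega)}\le2(1+\sqrt d)\,\theta^2\|f\|_H/\lambda_1. \]

The operator $M_hP_h$ is the adjoint of $P_hM_h$. It is a product of $d$ one-dimensional operators, each of which is a contraction in $L^1$. A telescoping sum and Lemma~\ref{lem:kernel} therefore give
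\[ \int_\Omega(w-w_h)G=\int_\Omega\Big(w-\frac{w_\ell+w_u}2\Big)(G-M_hP_hG)\le\frac\omega2\,\frac{h^2}8\sum_i\|\partial_i^2G\|_{L^1(\Omega)}. \]
The Poincar\'e constant of a cell is $h/\pi$, so the last integral in \eqref{eq:identity} is at most $w_\infty h^2\pi^{-2}\theta^2\|f\|_H/\lambda_1$. This proves \eqref{eq:state}, and \eqref{eq:main} follows as before.

For the tracking objective, the triangle inequality gives
\[ \big(\|u_h-u_d\|_H^2+2\alpha\TV_h(w_h)\big)^{1/2}\le\big(\|u-u_d\|_H^2+2\alpha\TV(w)\big)^{1/2}+c_*h^2. \]
Taking infima yields \eqref{eq:sqrt}.
\end{proof}

\subsection{Consequences for the benchmark of Leyffer and Manns}
The example in \cite[Section 4]{LM} has $d=1$, $f\equiv6$, and $I=[-4,4]$, so $c_*\le4.135$. Since $\mMcC\approx0.0837$, the bound \eqref{eq:sqrt} subtracts about $1.7h^2$. The corresponding terms in \cite{LM} are $56026h^2$, and $1132h^2$ if information that is unavailable in practice is used.

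Table~\ref{tbl:bounds} inserts the values of $\mMcC$ reported there into \eqref{eq:sqrt}. We did not repeat those computations and, as in \cite{LM}, we disregard the finite-element error. The new bound for $h=2^{-6}$ exceeds $0.0826$, the best bound that \cite{LM} derives from \eqref{eq:mcc}, which required $h=2^{-10}$. The reported OBBT times for these two grids are $70$ and $10796$ seconds.

\begin{table}[ht]
\centering
\caption{Lower bounds on $m$ after OBBT. The upper bound reported in \cite{LM} is $0.083808$.}\label{tbl:bounds}
\begin{tabular}{lrrrrr}
\toprule
$h$ & $2^{-3}$ & $2^{-4}$ & $2^{-5}$ & $2^{-6}$ & $2^{-7}$\\
\midrule
$\mMcC$ from \cite{LM} & $0.083730$ & $0.083702$ & $0.083681$ & $0.083680$ & $0.083679$\\
\cite{LM}, conservative & $-875.3$ & $-218.8$ & $-54.63$ & $-13.60$ & $-3.336$\\
\cite{LM}, tight & $-17.60$ & $-4.337$ & $-1.022$ & $-0.193$ & $0.0146$\\
Bound \eqref{eq:sqrt} & $0.0593$ & $0.0772$ & $0.0820$ & $0.0832$ & $0.0835$\\
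\bottomrule
\end{tabular}
\end{table}

\section{Optimality of the exponents}\label{sec:sharp}
In this section, $C$ is the set of all controls with values in $I$.

\subsection{Smooth coefficients}
We use the setting of Section~\ref{sec:cube} with $I=[-1,0]$ and
\[ \phi(x)\coloneqq2^{d/2}\prod_{i=1}^d\sin(\pi x_i),\qquad f\coloneqq(\lambda_1-1)\phi,\qquad j(u,w)\coloneqq\tfrac12\|u-2\phi\|_H^2. \]
The lower state bound $0$ is valid, because $S_h(w_h)=\sum_{k\ge0}(A^{-1}|w_h|P_h)^kA^{-1}f\ge0$ by the maximum principle.

\begin{theorem}\label{thm:sharp2}
For all $d\in\N$, $\alpha\ge0$, $h\le1/2$, and all valid state bounds with $u_\ell\ge0$,
\[ \mMcC\ge m+\frac{h^2}{32d}. \]
This remains true if $m$ is replaced by the optimal value of the mixed-integer problem. Moreover, $\|S(-1)-S_h(w_h)\|_H\ge h^2/(32d)$ for all $w_h\in C\cap W_h$.
\end{theorem}
\begin{proof}
The integer control $w\equiv-1$ has the state $\phi$ and the objective value $1/2$.

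Let $(u,w_h,z)$ be feasible for \eqref{eq:mcc}. Then $P_hu\ge0$, and the first McCormick inequality gives $z\ge u_\ell(w_h+1)-P_hu\ge-P_hu$. Write $u=t\phi+r$ with $(r,\phi)=0$. Testing the state equation with $u$ yields
\[ \|\nabla u\|_H^2\le(\lambda_1-1)t+\|P_hu\|_H^2=(\lambda_1-1)t+\|u\|_H^2-\|u-P_hu\|_H^2. \]
Since $\|\nabla r\|_H^2\ge2\|r\|_H^2$, it follows that
\[ (\lambda_1-1)t^2+\|r\|_H^2+\|u-P_hu\|_H^2\le(\lambda_1-1)t. \]
With $\eta\coloneqq\|\phi-P_h\phi\|_H\le1$ we have $t^2\eta^2\le2\|u-P_hu\|_H^2+2\|r\|_H^2$. Hence $(\lambda_1-1+\eta^2/2)t^2\le(\lambda_1-1)t$, which implies $1-t\ge\eta^2/(2\lambda_1)$.

A direct computation gives $\eta^2=1-(\sin\xi/\xi)^{2d}$ with $\xi=\pi h/2\le\pi/4$. Thus $\eta^2\ge\xi^2/4$ and $1-t\ge h^2/(32d)$. The claims follow from $j(u,w_h)\ge\frac12(2-t)^2\ge\frac12+(1-t)$ and $\|\phi-u\|_H\ge1-t$.
\end{proof}

\subsection{Measurable coefficients}
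We now take $I=[0,1]$, $U=H^1(\Omega)$, and $A=-\dvg(a\nabla\cdot)+1$ with symmetric $a$. Given a control $w$, we choose $f\coloneqq1+w$, so that $S(w)=1$. Then $e\coloneqq S_h(w_h)-1$ solves $Ae+w_hP_he=w-w_h$. For every $p\in U$ with $Ap\in H$, this gives
\begin{equation}\label{eq:test}
\Big|\int_\Omega p(w_h-w)\Big|\le\big(\|Ap\|_H+\|p\|_H\big)\|S(w)-S_h(w_h)\|_H.
\end{equation}

\begin{remark}\label{rem:Phw}
Inequality \eqref{eq:test} shows the limits of the choice $w_h=P_hw$, even for $a=\mathrm{Id}$ on a uniform grid. Let $D$ be an interior cube of side $r$ that is a union of cells, and let $w$ be the indicator function of the left halves of these cells. Then $\TV(w)$ is of order $r^d/h$. A rescaled bump function $p$ with $\partial_1p=r^{1-d/2}$ on $D$ has $\|Ap\|_H+\|p\|_H=O(1)$, and the left-hand side of \eqref{eq:test} equals $hr^{1+d/2}/8$. This is of order $h$ for fixed $r$. For $r\approx h^{1/d}$ it is of order $h^{3/2+1/d}$, and $\TV(w)$ stays bounded.
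\end{remark}

In the next theorem we use the largest admissible discretization,
\[ \TV_h(w_h)\coloneqq\inf\{\TV(v)\,|\,v\in X,\ P_hv=w_h\}. \]
\begin{theorem}\label{thm:sharp32}
Let $\sigma>3/2$ and $\Omega=(-1,1)\times(-3,3)$. There are a symmetric, uniformly elliptic $a\in L^\infty(\Omega;\R^{2\times2})$, a source $f\in L^\infty(\Omega)$, numbers $\alpha,L>0$, and partitions with mesh sizes $h_n\to0$ such that, for $j(u,w)=L\|u-1\|_H$,
\[ (m_{h_n}-m)/h_n^\sigma\to\infty. \]
\end{theorem}
\begin{proof}
We construct a test function $p$ whose gradient concentrates on a curve and a control $w$ that jumps across this curve. A calibration then shows that no other control can compensate the averaging error.

Let $R\coloneqq(-1,1)^2$. For $M\in\N$, set $N\coloneqq2M^2$, $\rho\coloneqq1/(16M^2)$, and $\tau\coloneqq1/(16M)$. Then $N\tau^2<1$ and $N\tau\rho^2=\rho^{3/2}/32$. We fix $M$ so large that $N\tau\rho^2>\rho^\sigma$. Let $F$, $z_i$, $g$, and $\bar g$ be as in Lemma~\ref{lem:generator}.

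\emph{Step 1: A self-similar map.} Let $\calB_0\coloneqq\{R\}$. Each square $B=z_B+\rho^kR$ in $\calB_k$ has the $N$ children $z_B+\rho^k(z_i+\rho R)$, and these form $\calB_{k+1}$. All centers $z_B=(x_B,0)$ lie on the horizontal axis. Define
\[ F^n\coloneqq\mathrm{id}+\sum_{k<n}\sum_{B\in\calB_k}\tau^k(F-\mathrm{id})\Big(\frac{\cdot-z_B}{\rho^k}\Big). \]
By induction, $F^n$ is a homothety with ratio $(\tau/\rho)^n$ on each $B\in\calB_n$, and $F^{n+1}$ equals $\tau^nF((\cdot-z_B)/\rho^n)$ plus a constant there.

Since $\tau<1$ and $N\tau^2<1$, the maps $F^n$ converge uniformly and in $H^1(R)$ to a map $F^\infty$. It maps $\bar R$ into itself and is the identity outside a compact subset of $R$. Almost everywhere, $DF^\infty$ is a positive multiple of a value of $DF$. The second component of $F^\infty$ is
\[ G(x,y)\coloneqq y+\sum_{k\ge0}g_k(x,y),\qquad g_k\coloneqq\sum_{B\in\calB_k}\tau^kg\Big(\frac{\cdot-z_B}{\rho^k}\Big). \]

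\emph{Step 2: Averaging.} Let $E_n$ be the union of the squares in $\calB_n$. Let $G_n$ equal $G$ outside $E_n$ and the mean of $G$ on each $B\in\calB_n$. Because $g$ is odd,
\[ G_n=y+\sum_{k<n}g_k-(\tau/\rho)^ny\,\one_{E_n}. \]
Since $\bar g\le0$ on $(-\infty,0]$, every $g_k$ has a nonpositive integral over $\{y<0\}$. Hence
\begin{equation}\label{eq:gap}
\int_{\{y<0\}}(G_n-G)\ge(\tau/\rho)^n\int_{E_n\cap\{y<0\}}|y|=(N\tau\rho^2)^n\eqqcolon\delta_n.
\end{equation}

Let $J$ be the projection of $E_1$ to the horizontal axis, and let $\chi_0\coloneqq(2N\rho)^{-1}\one_J$, which has integral $1$. The function
\[ \varphi(x,y)\coloneqq\int_{-1}^x\big(g(t,y)-g(t,0)-\bar g(y)\chi_0(t)\big)\dd t \]
is bounded and Lipschitz on $\R^2$. It vanishes for $|x|\ge1$ and for $y=0$. Set
\begin{align*}
\Phi_n(x,y)&\coloneqq\sum_{k<n}\sum_{B\in\calB_k}(\tau\rho)^k\varphi\Big(\frac{x-x_B}{\rho^k},\frac y{\rho^k}\Big)-\int_{-1}^x\sum_{k\ge n}g_k(t,0)\dd t,\\
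r_n(x,y)&\coloneqq\sum_{k<n}\sum_{B\in\calB_k}\tau^k\bar g\Big(\frac y{\rho^k}\Big)\chi_0\Big(\frac{x-x_B}{\rho^k}\Big)-(\tau/\rho)^ny\,\one_{E_n}.
\end{align*}
For $n\ge1$ we then have
\begin{equation}\label{eq:decomp}
G_n=y+G(x,0)+\partial_x\Phi_n+r_n\qquad\text{and}\qquad y\,r_n\ge0.
\end{equation}
The sign condition holds because all terms in the double sum have the sign of $y$, and those with $k=n-1$ dominate the last term by \eqref{eq:sign}.

The function $\Phi_n$ is Lipschitz. Since $g(\cdot,0)$ has integral zero, $\Phi_n$ vanishes at $x=\pm1$, and there is $K\ge1$, independent of $n$, such that
\[ |\Phi_n|\le K\big(\min\{|y|,1\}+\varepsilon_n\big)\ \text{ with }\ \varepsilon_n\coloneqq(\tau\rho)^n,\qquad\Big|\int_{-1}^xG(t,0)\dd t\Big|\le K. \]

\emph{Step 3: The instance.} Let $\alpha\coloneqq24K^2$ and
\[ \nu_1(x)\coloneqq-\frac1\alpha\int_{-1}^xG(t,0)\dd t,\qquad\nu_2\coloneqq\sqrt{1-\nu_1^2},\qquad\gamma(x)\coloneqq-\int_0^x\frac{\nu_1}{\nu_2}. \]
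Then $\nu=(\nu_1,\nu_2)$ is the upward unit normal to the graph of $\gamma$. Moreover $\nu_1(\pm1)=0$, $\nu_2\ge0.99$, and $|\gamma|,|\gamma'|\le0.1$. For a point $(x,s)\in\Omega$ we write $y\coloneqq s-\gamma(x)$, and we regard the functions of Steps 1 and 2 as functions on $\Omega$ through this area-preserving shear. We set $w\coloneqq\one_{\{y<0\}}$ and $f\coloneqq1+w$.

Let $\Psi(x,s)\coloneqq F^\infty(x,y)$ and $a\coloneqq\det(D\Psi)\,(D\Psi^TD\Psi)^{-1}$. This matrix does not change when $D\Psi$ is multiplied by a scalar, so it is bounded and uniformly elliptic by Step 1. It satisfies $a\nabla\Psi_2=\nabla^\perp\Psi_1$, where $\nabla^\perp\coloneqq(-\partial_s,\partial_x)$.

Choose a smooth even function $\beta$ that is nondecreasing on $[0,\infty)$, with $\beta(y)=y^2/(2\alpha)$ for $|y|\le1$ and $\beta(y)=3/2$ for $|y|\ge2$. Let $\eta\coloneqq\alpha\beta'$, so that $\eta(y)=y$ for $|y|\le1$. The function $p\coloneqq\eta(\Psi_2)=G+\eta(y)-y$ satisfies
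\[ a\nabla p=\nabla^\perp(\Psi_1-x)+\eta'(y)e_2. \]
Here $\Psi_1-x\in H^1_0(\Omega)$, and $\eta'(y)$ vanishes near $s=\pm3$. Hence $Ap=p-\eta''(y)\in H$. We set $L\coloneqq\|Ap\|_H+\|p\|_H$.

Let $h_n\coloneqq4\rho^n$ and $p_n\coloneqq G_n+\eta(y)-y$. The $n$th partition consists of the sheared squares of $\calB_n$ and of further cells so small that $\|P_{h_n}p-p_n\|_{L^1}\le\delta_n/4$. Such cells exist because $p$ is continuous.

\emph{Step 4: Calibration.} Consider the Lipschitz vector field
\[ Z\coloneqq\nu(x)-\alpha^{-1}\Phi_n(x,y)\,(1,\gamma'(x))-\beta(y)e_2. \]
By \eqref{eq:decomp},
\[ \alpha\dvg Z=-G(x,0)-\partial_x\Phi_n-\eta(y)=r_n-p_n. \]
We have $|\Phi_n|/\alpha\le0.1$, $\nu\perp(1,\gamma')$, and $\min\{y^2,1\}/(2\alpha)\le\beta\le3/2$. Therefore
\[ |Z|^2\le1+2\alpha^{-2}\Phi_n^2-\beta/3\le1+\varepsilon_n^2. \]
Furthermore, $Z\cdot\nu=1$ on $\{y=0\}$, $Z_1=0$ at $x=\pm1$, and $Z_2<0$ at $s=\pm3$.

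Let $v\in X$. Then $v-w$ has the sign of $y$, so $(v-w)r_n\ge0$ in $\Omega$ and $(v-w)Z\cdot n\le0$ on $\partial\Omega$. Integration by parts gives
\[ (1+\varepsilon_n^2)\TV(v)-\TV(w)\ge-\int_\Omega Z\cdot\mathrm{d}D(v-w)\ge\int_\Omega(v-w)\dvg Z\ge-\frac1\alpha\int_\Omega p_n(v-w). \]
We combine this with \eqref{eq:test} and \eqref{eq:gap}. For $h=h_n$ we obtain
\begin{align*}
L\|S_h(P_hv)-1\|_H&\ge\int_\Omega p(P_hv-w)=\int_\Omega p_n(v-w)+\int_\Omega(p_n-p)w+\int_\Omega(P_hp-p_n)v\\
&\ge\alpha\TV(w)-\alpha(1+\varepsilon_n^2)\TV(v)+\tfrac34\delta_n.
\end{align*}
Note that $\varepsilon_n^2/\delta_n=(\tau/N)^n\to0$. For large $n$ and all $v\in X$ with $\TV(v)\le\TV(w)+1$, it follows that
\[ L\|S_h(P_hv)-1\|_H+\alpha\TV(v)\ge\alpha\TV(w)+\delta_n/2. \]
For the remaining $v\in X$ this inequality is trivial. Since $m\le\alpha\TV(w)$, we conclude $m_{h_n}-m\ge\delta_n/2$. Finally, $\delta_n/h_n^\sigma\to\infty$ by the choice of $M$.
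\end{proof}

Theorem~\ref{thm:sharp32} concerns the first inequality in \eqref{eq:main}, which isolates the error of the averaging, and it uses nonuniform partitions. The value $\mMcC$ may lie below $m_h$ because of the relaxation gap.

\section{Conclusion}\label{sec:conclusion}
The a priori error of local averaging is of order $h^2$ for Lipschitz coefficients and of order $h^{3/2}$ for measurable ones, and neither exponent can be improved in general. Neither the penalty parameter nor the total variation of a minimizer enters the bounds. Higher orders are therefore unavailable, but on the benchmark of \cite{LM} the explicit constant already makes coarse grids useful.

Our results certify lower bounds. They do not estimate the relaxation gap $m_h-\mMcC$ or the integrality gap, which have to be reduced by bound tightening and branching. We have also not treated control bounds that vary in space, or measurable coefficients for $d\ge4$.

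\appendix
\section{Auxiliary results}
\begin{lemma}\label{lem:kernel}
Let $d=1$, and let $K\coloneqq M_hP_h$ on the grid $h\Z$ with $1/h\in\N$. Every $2$-periodic $g\in W^{2,1}_{\mathrm{loc}}(\R)$ satisfies $\|g-Kg\|_{L^1(0,2)}\le\frac{h^2}8\|g''\|_{L^1(0,2)}$.
\end{lemma}
\begin{proof}
The function $Kg$ interpolates the cell averages of $g$ linearly between the cell midpoints. Thus $K$ reproduces affine functions, and $Kg\ge g$ for convex $g$. For $g_y\coloneqq(\cdot-y)_+$, the kernel $k(\cdot,y)\coloneqq Kg_y-g_y$ is therefore nonnegative and vanishes outside $[y-2h,y+2h]$. Taylor's formula gives
\[ (Kg-g)(x)=\int_\R k(x,y)g''(y)\dd y. \]
Let $t>y+2h$ be a grid point. Applying $P_h$ does not change the integral of $g_y$ over $(-\infty,t)$. Applying $M_h$ afterwards increases it by $h/8$ times the jump of $P_hg_y$ at $t$, and this jump is $h$. Hence $\int_\R k(x,y)\dd x=h^2/8$. The claim follows from Fubini's theorem and $k(x+2,y+2)=k(x,y)$.
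\end{proof}

\begin{lemma}\label{lem:generator}
Let $R$, $N$, $\rho$, $\tau$ be as in the proof of Theorem~\ref{thm:sharp32}. There are $N$ disjoint closed squares $z_i+\rho\bar R\subset R$ with centers on the horizontal axis and a smooth diffeomorphism $F$ of $\R^2$ with the following properties.
\begin{enumerate}
\item $F$ is odd and equals the identity outside a compact subset of $R$.
\item $F$ is a homothety with ratio $\tau/\rho$ on each of the squares.
\item With $g(x,y)\coloneqq F_2(x,y)-y$, the odd function $\bar g(y)\coloneqq\int_{-1}^1g(x,y)\dd x$ satisfies
\begin{equation}\label{eq:sign}
\bar g(y)\ge2N\tau y\,\one_{[0,\rho]}(y)\quad\text{for all }y\ge0.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The square $R^+\coloneqq(\frac12,\frac34)\times(-\frac18,\frac18)$ contains $M^2$ disjoint closed squares of side $2\rho$ centered on the axis. It also contains an $M\times M$ array of disjoint closed squares of side $2\tau$. We can deform the first family into the second within $R^+$, keeping the squares disjoint, by shrinking them, translating them one at a time, and enlarging them. The isotopy extension theorem \cite[Chapter 8]{Hirsch} provides a diffeomorphism $F$ of $R^+$ that realizes these homotheties and is the identity near $\partial R^+$. On $-R^+$ we set $F(z)\coloneqq-F(-z)$.

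The contribution $\bar g_0$ of $\pm R^+$ to $\bar g$ is smooth and odd. It is bounded by $\frac18$ and vanishes for $|y|\ge\frac18$. Since $2N\tau\rho\le\frac18$, there is $K_0>0$ with
\[ 2N\tau y\,\one_{[0,\rho]}(y)-\bar g_0(y)\le\min\{K_0y,\tfrac14\}\quad\text{on }[0,\tfrac18]. \]
Choose an even $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\int\chi=\frac12$. Choose an odd $k\in C_c^\infty(-1,1)$ with $k'>-1$, $k\ge0$ on $[0,1]$, and $k(y)\ge\min\{2K_0y,\frac12\}$ on $[0,\frac18]$. Outside $\pm R^+$, we define $F(x,y)\coloneqq(x,y+\chi(x)k(y))$. Then $F$ is an odd diffeomorphism, and $\bar g=\bar g_0+k/2$ satisfies \eqref{eq:sign}.
\end{proof}

\end{document}
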